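\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Uniform densities by Green's formula]
{Harmonic measure and uniform densities by Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic measure, champagne subdomains, uniform densities}
\subjclass{30C85, 31A15}

\newcommand{\D}{\mathbb D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{abstract}
We give short proofs of two theorems of Ortega-Cerd\`a and Seip on the
unit disk with small disks removed around the points of a separated
sequence: (I) the integral test for the unit circle to carry harmonic
measure, and (II) the identification of the lower and upper uniform
densities with densities defined by harmonic measure. All four
inequalities in (II) come from Green's formula applied to one explicit
test function.
\end{abstract}
\maketitle

\section{Introduction}

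This note contains new proofs of the two theorems of Ortega-Cerd\`a and
Seip \cite{OS} on ``champagne subdomains'' of the unit disk $\D$. Our
main concern is the second and harder one, which expresses through
harmonic measure the densities that govern sampling and interpolation
in Bergman spaces.

Write
\[
\rho(z,w)=\left|\frac{z-w}{1-\bar wz}\right|,\qquad
D(z,r)=\{w\in\D:\ \rho(z,w)\le r\}.
\]
Throughout, $\Lambda$ is a nonempty \emph{separated} sequence in $\D$:
there is $0<\sigma<1$ such that $\rho(\lambda,\mu)\ge\sigma$ for any
two of its points. It is \emph{uniformly dense} if, in addition, the
disks $D(\lambda,r_0)$ cover $\D$ for some $r_0<1$. A champagne
subdomain $\Omega$ is what remains of $\D$ after the removal of
pairwise disjoint ``bubbles'' $D(\lambda,r_\lambda)$, with
$\sup r_\lambda<1$, around some or all of the points of $\Lambda$. We
denote its harmonic measure by $\omega(z,\cdot,\Omega)$. The questions
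answered in \cite{OS} are these:
\begin{itemize}
\item[(I)] How fast must the bubbles shrink in order that
$\omega(z,\partial\D,\Omega)>0$?
\item[(II)] Can the uniform densities of $\Lambda$ be read off from
$\omega(z,\partial\D,\Omega)$?
\end{itemize}

Question (I) goes back to Akeroyd \cite{Akeroyd}. Its solution,
Theorem~\ref{test} below, has been extended by O'Donovan \cite{OD},
Gardiner and Ghergu \cite{GG}, and Pres \cite{Pres}. The known proofs
follow Brownian motion across successive annuli, or use a Wiener-type
criterion. The one in \cite{OS} is already short, and our gain here is
modest: the iteration is replaced by a single integration.

Question (II) is modelled on the work of Garnett, Gehring, and Jones
\cite{GGJ} on bounded interpolation; see also the survey \cite{OC}. The
only proof of its solution, Theorem~\ref{dens}, that we know of is the
one in \cite{OS}. It treats four inequalities in turn, each by means of
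a decomposition into a growing number of annuli. Two of them rest on
auxiliary analytic or meromorphic functions, obtained from the
approximation theorem for subharmonic functions in \cite{Seip95}, and
the other two on recursively weighted Blaschke products. We replace all
of this by one asymptotic formula, Lemma~\ref{key}, whose proof needs
only the basic properties of Green potentials.

Some ideas are borrowed. The smoothing of $\Lambda$ by an invariant
convolution is due to Berndtsson and Ortega-Cerd\`a \cite{BO} and is
also used in \cite{OS}. The exponential weight in our test function is
a continuous relative of the geometric weights in \cite{OS}. Finally,
it is a classical principle that many small holes act like an absorbing
potential \cite{RT}, and the device of adding a local corrector at each
hole to a slowly varying function comes from the work of Cioranescu and
Murat \cite{CM}. No theorem from these papers is used.

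Both $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$. The constant $C$
may depend on fixed data, such as $\sigma$ and the parameters $s$ and
$\alpha$ introduced below, but never on variable points or on the
radius $r$.

\section{Harmonic measure of the unit circle}\label{circle}

We first collect the tools for both theorems. Let
\[
G(z,w)=\log\frac1{\rho(z,w)},\qquad
d\tau(w)=\frac{2\,dm(w)}{\pi(1-|w|^2)^2},
\]
where $m$ is area measure and $G(z,w)=0$ for $z\in\partial\D$. Both $G$
and $\tau$ are M\"obius invariant. The following facts are elementary:
\begin{gather}
\int_{|w|<t}G(0,w)\,d\tau(w)=\log\frac1{1-t}+O(1),\label{mass}\\
\frac1{2\pi}\int_0^{2\pi}G(\zeta,te^{i\vartheta})\,d\vartheta
=\min\Bigl\{G(\zeta,0),\log\frac1t\Bigr\},\label{mean}\\
1-|w'|\ge\frac{1-t}2\,(1-|w|)\quad\text{if }\rho(w,w')\le t.
\label{near}
\end{gather}
Comparing the $\tau$-areas of disks, we also see that
\begin{equation}\label{count}
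\#\bigl(\Lambda\cap D(z,t)\bigr)\lesssim\frac1{1-t},
\qquad z\in\D,\ 0<t<1.
\end{equation}

A champagne subdomain $\Omega$ is connected and regular for the
Dirichlet problem. Suppose that $0\in\Omega$, write
$\omega=\omega(0,\cdot,\Omega)$, and set
\[
g(w)=G(0,w)-\int G(\zeta,w)\,d\omega(\zeta),\qquad w\in\D.
\]
This is the Green function of $\Omega$ with pole at $0$. Since
$G(\cdot,w)$ is positive and superharmonic in $\D$, and is harmonic in
$\Omega$ when $w$ is the center of a bubble, we have
\begin{equation}\label{gbounds}
0\le g\le G(0,\cdot),\qquad g=0\ \text{ at the centers of the bubbles.}
\end{equation}
If $U=\int G(\cdot,w)\,d\nu(w)$ is the potential of a signed measure
with $\int G(0,w)\,d|\nu|(w)<\infty$, then Fubini's theorem gives
Green's formula
\begin{equation}\label{green}
U(0)-\int U\,d\omega=\int g\,d\nu .
\end{equation}

Now fix $1/2<s<1$. We spread a unit mass at $\lambda$ over
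$D(\lambda,s)$ by means of the density
\[
k_\lambda(w)=\frac{1-\rho(\lambda,w)}{c_s}\,
\mathbf 1_{\{\rho(\lambda,w)<s\}},
\]
where
\[
c_s=\int_{|w|<s}(1-|w|)\,d\tau(w)\sim\log\frac1{1-s}\qquad(s\to1).
\]
The \emph{corrector} at $\lambda$ is the potential
\[
h_\lambda(\zeta)=G(\zeta,\lambda)
-\int G(\zeta,w)k_\lambda(w)\,d\tau(w).
\]
By \eqref{mean} and invariance, the last integral equals
\[
\int\min\{G(\zeta,\lambda),G(0,w)\}\,k_0(w)\,d\tau(w).
\]
Hence
\begin{equation}\label{h}
\begin{gathered}
0\le h_\lambda\le G(\cdot,\lambda),\qquad
h_\lambda=G(\cdot,\lambda)+O(1),\\
h_\lambda=0\ \text{ outside }D(\lambda,s).
\end{gathered}
\end{equation}
By \eqref{count}, only a bounded number of the $h_\lambda$ and
$k_\lambda$, $\lambda\in\Lambda$, are nonzero at any given point. If
$\lambda$ is the center of a bubble, then \eqref{gbounds} and
\eqref{green} give
\begin{equation}\label{flux}
\int h_\lambda\,d\omega-h_\lambda(0)=\int g\,k_\lambda\,d\tau .
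\end{equation}

This is enough to answer (I).

\begin{theorem}[Ortega-Cerd\`a and Seip]\label{test}
Let $\Lambda$ be uniformly dense, and let $\varphi$ be a positive
nonincreasing function on $(0,1)$ with $\sup\varphi<1$. Suppose that
the disks $D(\lambda,\varphi(|\lambda|))$, $\lambda\in\Lambda$, are
pairwise disjoint and miss $0$, and let $\Omega$ be the complement in
$\D$ of their union. Then $\omega(0,\partial\D,\Omega)>0$ if and only
if
\begin{equation}\label{int}
\int_0^1\frac{dt}{(1-t)\log(1/\varphi(t))}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
The function $a=1/\log(1/\varphi)$ is bounded and nonincreasing. Put
$a_\lambda=a(|\lambda|)$, so that $a_\lambda G(\cdot,\lambda)$ is at
least $1$ on the bubble around $\lambda$ and at most $1$ on
$\overline\Omega$.

For the sufficiency we sum over the bubbles, essentially as in
\cite{OS}. Let $u=\sum a_\lambda G(\cdot,\lambda)$. By \eqref{count}
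and \eqref{int},
\[
u(0)\lesssim1+\sum_{j\ge1}a(1-2^{-j})<\infty .
\]
By \eqref{mean} and dominated convergence, the mean of $u$ over $|w|=t$
tends to $0$ as $t\to1$. So $u(z)<1$ for some $z$, necessarily in
$\Omega$. As $u$ is positive and superharmonic, and $u\ge1$ on the
bubbles, we get $1-\omega(z,\partial\D,\Omega)\le u(z)<1$. The harmonic
function $\omega(\cdot,\partial\D,\Omega)$ is therefore positive
throughout $\Omega$.

For the necessity, take $s>r_0$ and $\varepsilon=(1-r_0)/2$. Every $w$
lies in some $D(\lambda,r_0)$, so \eqref{near} gives
\[
\sum_\lambda a_\lambda k_\lambda(w)\gtrsim
a\bigl(1-\varepsilon(1-|w|)\bigr).
\]
By \eqref{mean}, the mean of $g$ over $|w|=t$ is at least
$\omega(\partial\D)\log(1/t)$. Thus \eqref{flux} yields
\begin{align*}
\omega(\partial\D)\int_{1/2}^1\frac{a(1-\varepsilon(1-t))}{1-t}\,dt
&\lesssim\sum_\lambda a_\lambda\int g\,k_\lambda\,d\tau\\
&\le\int\sum_\lambda a_\lambda h_\lambda\,d\omega\lesssim1,
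\end{align*}
since at each point of $\partial\Omega$ the last sum has a bounded
number of nonzero terms, none exceeding $1$. If $\omega(\partial\D)>0$,
a linear change of variable gives \eqref{int}.
\end{proof}

\section{The uniform densities}

From now on $\Lambda$ is only assumed to be separated. For $r$ close to
$1$, put
\[
L=\log\frac1{1-r},\qquad
S(z,r)=\sum_{\rho(z,\lambda)<r}\bigl(1-\rho(z,\lambda)\bigr).
\]
The \emph{lower} and \emph{upper uniform densities} of $\Lambda$ are
\[
D^-(\Lambda)=\liminf_{r\to1}\,\inf_{z\in\D}\frac{S(z,r)}L,\qquad
D^+(\Lambda)=\limsup_{r\to1}\,\sup_{z\in\D}\frac{S(z,r)}L .
\]
They were introduced by Seip \cite{Seip93}, who showed that $\Lambda$
is sampling for the growth space $A^{-\alpha}$ exactly when
$D^-(\Lambda)>\alpha$, and interpolating exactly when
$D^+(\Lambda)<\alpha$.

Their counterparts in \cite{OS} are built from
\[
\Omega(z,r)=\D\setminus\bigcup_{1/2<\rho(z,\lambda)<r}D(\lambda,1-r),
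\qquad \omega_r(z)=\omega\bigl(z,\partial\D,\Omega(z,r)\bigr).
\]
Namely,
\begin{align*}
D_h^-(\Lambda)&=\liminf_{r\to1}\,\inf_{z\in\D}\,
\log\frac1{\omega_r(z)},\\
D_h^+(\Lambda)&=\limsup_{r\to1}\,\sup_{\lambda\in\Lambda}\,
\log\frac1{\omega_r(\lambda)} .
\end{align*}

\begin{theorem}[Ortega-Cerd\`a and Seip]\label{dens}
Every separated sequence $\Lambda$ in $\D$ satisfies
\[
D_h^-(\Lambda)=D^-(\Lambda)\quad\text{and}\quad
D_h^+(\Lambda)=D^+(\Lambda).
\]
\end{theorem}

The proof rests on the two lemmas of the next section. The first
contains the main point. The second is needed only because the supremum
in $D_h^+$ is restricted to $\Lambda$.

\section{A test function}

Summation by parts in \eqref{count} gives $S(z,r)\lesssim L$ and
$\sum_\lambda(1-\rho(z,\lambda))^2\lesssim1$. In particular, the
uniform densities are finite, and
\begin{equation}\label{SG}
\sum_{1/2<\rho(z,\lambda)<r}G(z,\lambda)=S(z,r)+O(1).
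\end{equation}
With $s$ fixed as in Section~\ref{circle}, consider the bounded
function
\[
K(w)=\sum_{\lambda\in\Lambda}k_\lambda(w)=\frac{S(w,s)}{c_s}.
\]

\begin{lemma}\label{key}
Fix $s$ and $\alpha\ge0$. As $r\to1$ we have, uniformly in $z\in\D$,
\begin{align}
\alpha-\frac{S(z,r)}L&=\frac1L\int_{D(z,r)}
G(z,\cdot)\,(\alpha-K)\,d\tau+O(1/L),\label{A}\\
\omega_r(z)-e^{-\alpha}&=\frac1L\int_{D(z,r)}
\theta\,G(z,\cdot)\,(\alpha-K)\,d\tau+O(1/L),\label{B}
\end{align}
where $\theta$ is a function, depending on the parameters, with
$0\le\theta\le1$.
\end{lemma}

\begin{proof}
Our constants will depend on $\Lambda$ only through $\sigma$, so by
invariance we may take $z=0$. We assume that $1-r<\sigma/3$, and use
the notation of Section~\ref{circle} with $\Omega=\Omega(0,r)$. Let $E$
be the set of centers of the bubbles, $K_E=\sum_{\lambda\in E}k_\lambda$,
and $\chi$ the indicator function of $D(0,r)$.

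By \eqref{near}, with $C=2/(1-s)$, the bounded functions $K_E$ and
$\chi K$ agree except where $1-|w|\ge1/(2C)$ or
$(1-r)/C\le1-|w|\le C(1-r)$. So \eqref{mass} shows that
\begin{equation}\label{edge}
\int G(0,\cdot)\,|K_E-\chi K|\,d\tau\lesssim1 .
\end{equation}
Moreover, by \eqref{h} and \eqref{SG},
\begin{equation}\label{KE}
\int G(0,\cdot)K_E\,d\tau
=\sum_{\lambda\in E}\bigl(G(0,\lambda)-h_\lambda(0)\bigr)=S(0,r)+O(1).
\end{equation}
Together with \eqref{mass}, these two estimates prove \eqref{A}.

To prove \eqref{B}, we put $\beta=\alpha/L$ and use the test function
$f-H$, where
\[
f(w)=\begin{cases}
\Bigl(\dfrac{1-r^2}{1-|w|^2}\Bigr)^{\beta},&|w|\le r,\\[2mm]
1,&|w|>r,\end{cases}
\qquad
H=\frac1L\sum_{\lambda\in E}f(\lambda)h_\lambda .
\]
Note that $0<f\le1$ and that, by \eqref{near},
\begin{equation}\label{slow}
f(w)=f(\lambda)+O(1/L)\quad\text{for }w\in D(\lambda,s).
\end{equation}

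On $\partial\D$ we have $f-H=1$. On the boundary of the bubble around
$\mu\in E$, \eqref{h} and the separation give $h_\mu=L+O(1)$ and
$\sum_{\lambda\ne\mu}h_\lambda=O(1)$; hence $f-H=O(1/L)$ there, by
\eqref{slow}. Finally, $f(0)=e^{-\alpha}+O(1/L)$ and $H(0)=O(1/L)$.
Therefore
\begin{equation}\label{bdry}
\omega_r(0)-e^{-\alpha}=\int(f-H)\,d\omega-(f-H)(0)+O(1/L).
\end{equation}

We evaluate the right side by Green's formula. The function $1-f$ is
continuous and has compact support in $\D$, so it is the potential of
the measure
\[
\frac1{2\pi}\Delta f=\beta(1+\beta|w|^2)f\chi\,\tau
-\frac{2\beta r^2}{1-r^2}\,\ell_r .
\]
Here $\ell_r$ is normalized arc length on $|w|=r$; this term comes from
the jump in the radial derivative. We apply \eqref{green} to $1-f$.
Since $0\le g\le G(0,\cdot)$, the term with $\beta^2$ contributes
$O(\beta^2L)$ by \eqref{mass}, and the term with $\ell_r$ contributes
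$O(\beta)$. Thus
\begin{equation}\label{fpart}
\int f\,d\omega-f(0)=\frac\alpha L\int gf\chi\,d\tau+O(1/L).
\end{equation}
On the other hand, by \eqref{flux},
\begin{equation}\label{Hpart}
\begin{split}
\int H\,d\omega-H(0)
&=\frac1L\sum_{\lambda\in E}f(\lambda)\int g\,k_\lambda\,d\tau\\
&=\frac1L\int gf\chi K\,d\tau+O(1/L).
\end{split}
\end{equation}
In the last step we first replaced $f(\lambda)$ by $f(w)$, which costs
$O(L^{-2})\int G(0,\cdot)K_E\,d\tau=O(1/L)$ by \eqref{slow} and
\eqref{KE}, and then replaced $K_E$ by $\chi K$, using \eqref{edge}.
Inserting \eqref{fpart} and \eqref{Hpart} into \eqref{bdry}, we obtain
\eqref{B} with $\theta=fg/G(0,\cdot)$.
\end{proof}

\begin{lemma}\label{base}
As $r\to1$,
\[
\sup_{z\in\D}S(z,r)=\sup_{\mu\in\Lambda}S(\mu,r)+O(\log L).
\]
\end{lemma}

\begin{proof}
Fix $z$ such that $F=\{\lambda\in\Lambda:\rho(z,\lambda)<r\}$ is
nonempty, and put
\[
p=\sum_{\lambda\in F}\min\{G(\cdot,\lambda),\log L\}.
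\]
Then $S(z,r)\le p(z)$ once $L\ge e$. The continuous function $p$
vanishes on $\partial\D$ and is harmonic off the disks
$D(\lambda,1/L)$, $\lambda\in F$. It therefore attains its maximum in
one of them, say $D(\mu,1/L)$. Harnack's inequality in the disk
$\rho(\cdot,\mu)<\sigma$ now gives
\[
S(z,r)\le\log L+\bigl(1+O(1/L)\bigr)
\sum_{\lambda\in F\setminus\{\mu\}}G(\mu,\lambda).
\]
In this sum, the terms with $\rho(\mu,\lambda)\le1/2$ contribute $O(1)$
by separation, and those with $\rho(\mu,\lambda)\ge r$ contribute at
most $\#F\cdot\log(1/r)=O(1)$ by \eqref{count}. The remaining terms add
up to at most $S(\mu,r)+O(1)$, by \eqref{SG}. Since
$S(\mu,r)\lesssim L$, the lemma follows.
\end{proof}

\section{Proof of Theorem 2}

We choose $\alpha$ in Lemma~\ref{key} so that $\alpha-K$ has constant
sign. The integral in \eqref{B} then lies between $0$ and the integral
in \eqref{A}.

First let $\alpha=\inf K$. This gives
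\[
e^{-\alpha}+\alpha-\frac{S(z,r)}L-O(1/L)\le\omega_r(z)
\le e^{-\alpha}+O(1/L).
\]
Taking the supremum over $z\in\D$ and then the upper limit as $r\to1$,
we get
\[
e^{-\alpha}+\alpha-D^-(\Lambda)\le e^{-D_h^-(\Lambda)}\le e^{-\alpha}.
\]
Since $c_s\sim\log\frac1{1-s}$, the number $\alpha=\inf_wS(w,s)/c_s$
tends to $D^-(\Lambda)$ along a suitable sequence $s\to1$. Hence
$D_h^-(\Lambda)=D^-(\Lambda)$.

Next let $\alpha=\sup K$. Then
\[
e^{-\alpha}-O(1/L)\le\omega_r(z)
\le e^{-\alpha}+\alpha-\frac{S(z,r)}L+O(1/L).
\]
We take the infimum over $z\in\Lambda$ and then the lower limit as
$r\to1$. In view of Lemma~\ref{base}, the result is
\[
e^{-\alpha}\le e^{-D_h^+(\Lambda)}\le e^{-\alpha}+\alpha-D^+(\Lambda).
\]
Now $\alpha\to D^+(\Lambda)$ along a suitable sequence $s\to1$, and so
$D_h^+(\Lambda)=D^+(\Lambda)$. \qed

\end{document}
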